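# Regular Languages in the Out-of-Order Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the out-of-order model, the letters of a word of known length $n$ arrive together with their positions, in an order chosen by an adversary. The task is to decide whether the word belongs to a fixed regular language. Amarilli, Labbé and Paperman determined the deterministic space complexity of the analogous problem for finite monoids and left the general case open. We settle it: for every regular language the optimal space is $O(1)$, $\Theta(\log n)$, $\Theta(\sqrt n)$ or $\Theta(n)$, and all four cases occur. Each class is characterized by the exchanges of two letters that preserve membership, and the class of a given language is computable.

## 1 Introduction

### 1.1 The out-of-order model

A finite automaton needs to see its input from left to right. If the input is assembled from packets or produced by several workers, the recipient does not control the order. Amarilli, Labbé and Paperman [3] formalized this situation as *out-of-order membership*. A regular language $L\subseteq\Sigma^*$ is fixed, and the length $n$ of the word $w$ is known. The algorithm receives each pair $(i,w_i)$ exactly once, in arbitrary order, and must then say whether $w\in L$. Storing $w$ takes $O(n)$ bits, and we ask when less is enough.

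**Example 1.1.**

1. For $(ab)^*$, compare each letter with the parity of its position. This takes constant space.
2. For $a^*b^*$, keep the largest position of an $a$ and the smallest position of a $b$. This takes $O(\log n)$ bits.
3. The language $\{a,b\}^*aa\{a,b\}^*$ needs linear space [3]. After the positions divisible by 3 have arrived, the remaining letters can be chosen to query any one of them.
4. For $\{a,b\}^*c\,b^*a^*$, the algorithm essentially has to locate the last $a$ that precedes the last $b$. We will show that this takes $\Theta(\sqrt n)$ bits.

### 1.2 Results

Let $S_L(n)$ be the optimal deterministic space, in bits, for words of length at most $n$. Our classification uses two parameters $p,K\ge1$.

A *track* of a word is a residue class of its positions modulo $p$. Two letters $a\ne b$ *alternate $t$ times* in a word if $(ab)^t$ or $(ba)^t$ is a subsequence of it. A *swap* exchanges two different letters $a,b$ at positions $i<j$ on the same track. Its *sides* are the prefix before $i$ and the suffix after $j$. A side is

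- *long* if it has at least $K$ letters;
- *full* if $a$ and $b$ each occur at least $K$ times in it on the track of the swap;
- *mixed* if $a$ and $b$ alternate $K$ times in it on that track.

A regular language belongs to one of the following classes if, for some $p$ and $K$, membership is preserved by every swap of the stated kind:

- $\mathbf{LL}$: both sides are long.
- $\mathbf{MF}$: one side is mixed and the other is full.
- $\mathbf{MM}$: both sides are mixed.

Mixed sides are full and full sides are long, so $\mathbf{LL}\subseteq\mathbf{MF}\subseteq\mathbf{MM}$.

**Theorem 1.2.** *For every regular language $L$,*
$$
\begin{aligned}
S_L(n)&=O(1) &&\iff L\in\mathbf{LL},\\
S_L(n)&=\Theta(\log n) &&\iff L\in\mathbf{MF}\setminus\mathbf{LL},\\
S_L(n)&=\Theta(\sqrt n) &&\iff L\in\mathbf{MM}\setminus\mathbf{MF},\\
S_L(n)&=\Theta(n) &&\iff L\notin\mathbf{MM}.
\end{aligned}
$$
*Which case applies can be decided from an automaton for $L$.*

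The language $\{a,b\}^*c\,b^*a^*$ is in the third class. It lies in $\mathbf{MM}$ with $p=1$ and $K=2$: in a word of the language, a swap with a mixed right side takes place entirely before the $c$. It is not in $\mathbf{MF}$: in $(a^pb^p)^K\,a\,c\,b^{p(K+2)}a^{pK}$, swap the $a$ just before $c$ with the letter $2p$ positions further right.

Every regular subset of a set $w_1^*\cdots w_k^*$ needs only $O(\log n)$ bits. Indeed, if $p$ is a multiple of all $|w_i|$ and $K>k$, then none of its words has a mixed side.

Theorem 1.2 also classifies the out-of-order evaluation of products in any finite semigroup. Up to a constant factor, that problem is as hard as the hardest of the languages "the product equals $s$".

### 1.3 Related work

#### 1.3.1 Out-of-order membership

The closest work is [3]. It shows that out-of-order evaluation in a finite monoid takes constant, logarithmic or linear space, and it characterizes the semigroups that need only constant space. It also gives sublinear algorithms for individual languages of the shape $a^*b^*a^*\cdots$, using sums of positions and blocks of length $\sqrt n$. We take up both devices in Section 3.

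A monoid supplies a neutral letter, and the classification without one remained open; see also the discussion in [4]. To our knowledge, no regular language was known to have complexity strictly between logarithmic and linear.

#### 1.3.2 Sliding windows

Our approach comes from the classification of regular languages in the sliding window model by Ganardi, Hucke, Lohrey, Mamouras and Starikovskaya [5]. They examine an automaton one strongly connected component at a time. Either the component is *well-behaved*, so that a long run inside it can be summarized briefly, or it contains cycles of equal length that force an algorithm to store one bit per repetition. When all components are well-behaved, exact information is needed only at a bounded number of places.

We prove such a dichotomy for the components of the Cayley graph of the syntactic monoid (Lemma 4.1). Here well-behaved means that the letters read inside the component can be rearranged along their tracks. Our algorithms also keep exact information at a bounded number of places. However, these places may become known only after the letters there have arrived, and this produces the square-root class.

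#### 1.3.3 Other classifications and techniques

Regular languages have also been classified by communication complexity [8], dynamic membership [2] and query complexity under a promise [4]. The sign argument in Lemma 3.6 is classical in the theory of moment problems [6]. The instance in Section 4.4 nests two augmented indexing problems, in the spirit of round elimination [7]. Its last player also knows which positions have already arrived, so we give a direct analysis.

### 1.4 Outline

Section 2 fixes the model and splits Theorem 1.2 into six bounds. Section 3 proves the upper bounds and Section 4 the lower bounds.

## 2 Preliminaries

### 2.1 Words and loops

Fix a regular language $L$ with syntactic morphism $h\colon\Sigma^*\to M$, and put $\sigma=|\Sigma|$. We call $h(w)$ the *image* of $w$. Adding a prefix and a suffix to a word only enlarges the sides of a swap. Hence, if $L$ lies in one of our three classes, the corresponding swaps preserve the image.

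A *rearrangement* of a word permutes the letters within each track. A *loop* is a nonempty word whose length is divisible by $p$ and whose image is idempotent. An occurrence of a loop is *aligned* if the prefix before it has length divisible by $p$.

By Ramsey's theorem there is a number $R$, computable from $|M|$, such that among any words $u_1,\dots,u_R$ some product $u_i\cdots u_j$ has an idempotent image.

**Lemma 2.1.** *Let $u$ be a factor of a word, and fix a track.*

1. *If $|u|\ge p(R+2)$, then $u$ contains an aligned loop.*
2. *If $a$ occurs $R+2$ times in $u$ on the track, then $u$ contains an aligned loop with $a$ on that track.*
3. *If $a,b$ alternate $R+1$ times in $u$ on the track, then $u$ contains an aligned loop with both letters on that track.*

*Proof.* Cut the whole word into chunks of length $p$. Each chunk meets the track once. Except possibly for the first and last, the positions of $u$ on the track lie in chunks contained in $u$. Group these chunks into $R$ consecutive nonempty factors that each contain the required letters, and apply the definition of $R$. ∎

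### 2.2 Out-of-order algorithms

An *algorithm for length $n$* is a complete deterministic automaton with state set $Q$ and input alphabet $\{1,\dots,n\}\times\Sigma$. It must answer correctly on every stream that lists each position once. Its space is $\log_2|Q|$. We define $S_L(n)$ as the maximum, over all lengths up to $n$, of the minimal space.

As in [5], this model is nonuniform and does not charge for internal computation, which strengthens the lower bounds. Our logarithmic and square-root algorithms are uniform and keep their bounds when working memory is counted.

Let $E(n)$ be the minimal space needed to compute the image of a word of length $n$.

**Lemma 2.2.** *There is a constant $c$ with $E(n)\le c\,S_L(n+c)$.*

*Proof.* Finitely many contexts $(u,v)$ distinguish all elements of $M$. Test $uwv\in L$ for all of them in parallel, supplying $u$ and $v$ at the start. ∎

Since $S_L$ is monotone, it suffices to prove lower bounds on $E$ along a sequence of lengths with bounded consecutive ratios.

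### 2.3 Space tetrachotomy

The *canonical parameters* are $p=|M|!$ and $K=2p(R+2)$.

**Theorem 2.3.** *For every regular language $L$:*

1. *If $L\in\mathbf{LL}$, then $S_L(n)=O(1)$.*
2. *If $L\in\mathbf{MM}$, then $S_L(n)=O(\sqrt n)$.*
3. *If $L\in\mathbf{MF}$, then $S_L(n)=O(\log n)$.*
4. *If the condition for $\mathbf{MM}$ fails for the canonical parameters, then $S_L(n)=\Omega(n)$.*
5. *If the condition for $\mathbf{MF}$ fails for them, then $S_L(n)=\Omega(\sqrt n)$.*
6. *If the condition for $\mathbf{LL}$ fails for them, then $S_L(n)=\Omega(\log n)$.*

This gives the equivalences in Theorem 1.2. It also shows that each condition holds for some parameters exactly when it holds for the canonical ones.

For fixed parameters, a nondeterministic finite automaton can guess a swap, check its sides with bounded counters, and verify that it changes membership. Each condition therefore reduces to an emptiness test, which proves decidability.

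## 3 Upper bounds

In this section $p$ and $K$ are parameters for which the relevant condition holds. Put $q=|M|!$ and $K_1=\max(K,R+1)$.

### 3.1 Converting letters

Swaps preserve the number of occurrences of each letter. The following lemma allows us to store these numbers modulo $q$.

**Lemma 3.1.** *Let $L\in\mathbf{MM}$. Suppose that $q$ positions on one track hold $a$, and that $a,b$ alternate $K_1$ times on this track both before the first and after the last of them. Then replacing these $q$ letters by $b$ preserves the image.*

*Proof.* By Lemma 2.1, there is an aligned loop $z$ before the $q$ positions that has both letters on the track. Let $e=h(z)$. Obtain $z'$ from $z$ by turning one such $b$ into $a$, and $z''$ by turning one such $a$ into $b$.

The word $z^Kz'z^Kz''z^K$ results from $z^{3K+2}$ by a swap with two mixed sides. Thus $(eh(z')e)(eh(z'')e)=e$. So $eh(z')e$ is a unit of the finite monoid $eMe$, and its $q$-th power is $e$.

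In the given word, replace the occurrence of $z$ by $z^{K+2q}$. Swap the $q$ letters $a$ with letters $b$ of this factor, so that the factor becomes $z^K(z'z)^q$. Each of these swaps has two mixed sides. The new factor has image $e$, so we may replace it by $z$ again. ∎

### 3.2 Proof of Theorem 2.3(1)

Store the first $K$ and the last $K$ letters. For each letter and track, count the occurrences in the remaining middle part, both up to the threshold $2K_1$ and modulo $q$. This takes constant space.

Consider two words of the same length with the same stored data. Rearranging the middle part preserves the image, so we only have to equalize the exact counts.

Suppose the counts differ on some track. Then the first word has a surplus of some letter $a$ and a deficit of some letter $b$, both by multiples of $q$. Its middle part contains at least $2K_1+q$ copies of $a$ and $2K_1$ copies of $b$ on this track. Rearrange it so that the track begins with $(ab)^{K_1}a^q(ab)^{K_1}$, and apply Lemma 3.1.

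This step preserves the stored data and brings the counts closer. Repeating it shows that the two words have the same image. ∎

### 3.3 Proof of Theorem 2.3(2)

Divide the positions into blocks of length $\lceil\sqrt n\rceil$. A *cell* is the intersection of a block with a track. For each cell, maintain the set of letters seen in it so far.

A cell is *covered for $\{a,b\}$* if, on its track, at least $2K_1$ cells to its left and at least $2K_1$ cells to its right have seen both letters. A covered cell stays covered, and in the final word $a,b$ alternate $K_1$ times on either side of it.

Call a cell *quiet* if it is covered for every pair of distinct letters that it has seen. On each track, at most $4K_1$ of the cells that have seen both $a$ and $b$ are not covered for this pair. Hence at all times only $O(1)$ cells are not quiet.

An arriving letter is entered, with its position, in an explicit *record* of its cell. Then every quiet cell *flushes* its record. Of the flushed letters it remembers only which letters occur and their numbers modulo $q$.

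This takes $O(1)$ bits per cell, plus $O(1)$ nonempty records, each stored as a partial word of length $O(\sqrt n)$. The total is $O(\sqrt n)$ bits.

At the end, the flushed positions of a cell are exactly those absent from its record. Fill them in any way consistent with the remembered data, and run an automaton for $L$ on the resulting word. This can be done one block at a time.

It remains to show that this word has the correct image. A cell is covered for every pair of its flushed letters, because it was quiet at its last flush. The true and the chosen counts have the same support, the same sum and the same residues modulo $q$. We can therefore pass from one to the other by conversions as in Lemma 3.1, keeping every count in the support positive. Swaps inside the cell then put the letters in the chosen order.

None of these steps changes the set of letters in any cell. All coverings therefore persist, and each step preserves the image. ∎

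### 3.4 Proof of Theorem 2.3(3)

Let $L\in\mathbf{MF}$. Whether a side is mixed or full depends only on the track of the swap. We therefore treat each track separately, as a word $x$ with consecutively numbered positions. Write $x\approx y$ if $y$ results from $x$ by swaps that each have one mixed and one full side. Replacing a track $x$ by such a $y$ preserves the image.

The *frame* of $x$ lists, for every letter, the positions of its first $K$ and last $K$ occurrences. All other positions are *free*. Let $I_a$ be the open interval between the $K$-th and the $K$-th last occurrence of $a$. It is empty if $a$ occurs fewer than $2K$ times. Every free position holding $a$ lies in $I_a$.

A swap of $a$ and $b$ is *legal* if both positions are free and lie in $I_a\cap I_b$. A legal swap preserves the frame and has two full sides.

Let $G_t(x)$ be the graph on $\Sigma$ that joins two letters if they alternate $t$ times in $x$.

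**Lemma 3.2.** *There is a constant $T$ such that the following holds. If $y$ results from $x$ by a legal swap of two letters that are connected in $G_T(x)$, then $x\approx y$.*

The endpoints of the intervals $I_a$ divide the positions into at most $2\sigma+1$ *segments*. Each segment is contained in or disjoint from each $I_a$. An *$\{a,b\}$-witness of size $t$* consists of $2t$ free positions in one segment that hold $a$ and $b$ alternately. That segment lies in $I_a\cap I_b$. Put $\kappa=2K+1$.

**Lemma 3.3.** *Let $y$ result from $x$ by a legal swap of $a$ at position $i$ with $c$ at position $j$. Let $a=v_0,v_1,\dots,v_\ell=c$ be distinct letters. Suppose there are pairwise disjoint $\{v_{t-1},v_t\}$-witnesses of size at least $\ell\kappa$, for $1\le t\le\ell$, that avoid $i$ and $j$. Then $x\approx y$.*

*Proof.* We use induction on $\ell$.

Let $\ell=1$, and let $k$ be the $\kappa$-th position of the witness. On each side of $k$ the witness provides $K$ alternations. If $i$ and $j$ lie on the same side of $k$, the swap has a mixed side. Otherwise, assume by symmetry that $k$ holds the same letter as $i$. Swap $k$ with $j$, and then $i$ with $k$. Both swaps are legal and have a mixed side, and together they produce $y$.

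Now let $\ell\ge2$, and let $s_t$ be the segment of the $t$-th witness.

*Case 1: for some $1\le t<\ell$, we have $s_t\subseteq I_{v_{t+1}}$ or $s_{t+1}\subseteq I_{v_{t-1}}$.* By symmetry, assume the former. Reserve a witness of size $\kappa$ inside witness $t+1$. Swap $(\ell-1)\kappa$ of the remaining letters $v_{t+1}$ of witness $t+1$ with the first $(\ell-1)\kappa$ letters $v_t$ of witness $t$. These swaps are legal, and the base case applies to them using the reserved witness.

We now have a $\{v_{t-1},v_{t+1}\}$-witness of size $(\ell-1)\kappa$. By induction we can swap $i$ and $j$. Then undo the preparatory swaps, again using the reserved witness.

*Case 2: for all $1\le t<\ell$, the segment $s_t$ is disjoint from $I_{v_{t+1}}$ and $s_{t+1}$ is disjoint from $I_{v_{t-1}}$.* Then $s_1\neq s_2$, and by mirror symmetry we assume $s_1<s_2$.

If $s_t<s_{t+1}$, then $I_{v_{t+1}}$ lies to the right of $s_t$, and $I_{v_{t-1}}$ lies to the left of $s_{t+1}$. The segment $s_{t+2}$, if it exists, lies in $I_{v_{t+1}}$ and avoids the interval $I_{v_t}$, which contains $s_t$ and $s_{t+1}$. Hence $s_{t+1}<s_{t+2}$.

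It follows that $s_1<\dots<s_\ell$, that $I_a$ lies to the left of $s_2$, and that $I_c$ lies to the right of $s_{\ell-1}$. Since $i,j\in I_a\cap I_c$, we get $\ell=2$, and both positions lie between $s_1$ and $s_2$. Thus $i,j\in I_{v_1}$.

Let $k$ be the first position of the first witness that holds $v_1$. Perform the swaps $(i,k)$, $(i,j)$ and $(j,k)$ in this order. They are legal and produce $y$. The base case applies to each, using the second witness or the rest of the first. ∎

*Proof of Lemma 3.2.* Take a simple path in $G_T(x)$ between the two letters, and choose witnesses for its edges one after another.

An edge provides $T$ consecutive pairs of positions. Discard the pairs that meet the frame, the swapped positions or an earlier witness, and those that straddle two segments. Only a bounded number of pairs are discarded. If $T$ is large enough in terms of $\sigma$ and $K$, some segment contains $\sigma\kappa$ of the remaining pairs. Now apply Lemma 3.3. ∎

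For a partition $\mathcal P$ of $\Sigma$, the *$\mathcal P$-projection* of a word replaces each letter by its class. Call two words *$\mathcal P$-similar* if they have the same frame, the same letter counts and the same $\mathcal P$-projection.

**Lemma 3.4.** *Any two $\mathcal P$-similar words are connected by legal swaps that exchange letters of the same class and touch only positions where the two words differ.*

*Proof.* Let $t$ be the leftmost position where the words $x,y$ differ, with $x_t=a$ and $y_t=b$. These letters are in the same class, and $t\in I_a\cap I_b$.

Since the counts agree, there are differing positions $s,s'>t$ with $x_s=b$ and $y_{s'}=a$. By symmetry assume $s\le s'$. Then $s\in I_a\cap I_b$, so swapping $t$ and $s$ in $x$ is legal. This shrinks the set of differing positions, and we conclude by induction. ∎

Put $T'=(\sigma^3+1)T$.

**Lemma 3.5.** *Let $x,y$ be $\mathcal P$-similar. If every class of $\mathcal P$ is connected both in $G_{T'}(x)$ and in $G_T(y)$, then $x\approx y$.*

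*Proof.* Choose a set $W$ of at most $\sigma^2T$ positions that exhibits all edges of $G_T(y)$.

Draw an arc $x_t\to y_t$ for every differing position $t$. The resulting multigraph on $\Sigma$ is balanced, so it decomposes into cycles of length at most $\sigma$. Obtain $z$ from $x$ by copying the letters of $y$ at all positions of the cycles that meet $W$. Then $z$ is $\mathcal P$-similar to $x$, agrees with $y$ on $W$, and differs from $x$ in at most $\sigma^3T$ positions.

Use Lemma 3.4 to pass from $x$ to $z$ and from $z$ to $y$. Every word $u$ on the first route differs from $x$ in at most $\sigma^3T$ positions, so $G_T(u)\supseteq G_{T'}(x)$. Every word $u$ on the second route agrees with $y$ on $W$, so $G_T(u)\supseteq G_T(y)$. Hence Lemma 3.2 applies to every step. ∎

The projection itself will be recovered from power sums.

**Lemma 3.6.** *Let $X,Y\subseteq\{1,\dots,n\}$. Suppose that for at most $D$ indices $t<n$ exactly one of $t,t+1$ belongs to $X$. If $\sum_{t\in X}t^k=\sum_{t\in Y}t^k$ for $0\le k\le D$, then $X=Y$.*

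*Proof.* Placing a root at $t+\frac12$ for each such index gives a polynomial $f$ of degree at most $D$ that is positive on $X$ and negative on the other positions. The hypothesis yields $\sum_{X\setminus Y}f=\sum_{Y\setminus X}f$. So both sets are empty. ∎

*Proof of Theorem 2.3(3).* Put $\theta_i=\sigma^{2i}T'$ and $D=\theta_\sigma$. For each track $x$, maintain its frame and, for every letter, the power sums of its positions up to degree $D$. This takes $O(\log n)$ bits.

Call a partition *$i$-flat* if the projection of $x$ changes class fewer than $\theta_i$ times. For $i\le\sigma$, we can test this at the end of the stream and recover the projection. To do so, enumerate the candidate projections, each of which takes $O(\log n)$ bits, and compare the power sums of each class. By Lemma 3.6, a matching candidate is correct.

Start with the partition into one class, which is $0$-flat. While the current $i$-flat partition has a proper refinement that is $(i+1)$-flat, pass to this refinement and increase $i$. We stop at some $\mathcal P$ with $i<\sigma$.

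The components of $G_{\theta_i}(x)$ refine $\mathcal P$, since an edge between two classes would cause at least $\theta_i$ changes. They also form an $(i+1)$-flat partition, since each factor $ab$ with $a,b$ in different components occurs fewer than $\theta_i$ times. Hence these components are exactly the classes of $\mathcal P$. In particular, every class is connected in $G_{T'}(x)$.

Some word $y$ with a bounded number of runs of equal letters satisfies the hypotheses of Lemma 3.5. To see this, mark the frame of $x$ and at most $\sigma^2T$ positions exhibiting $G_T(x)$. Cut $x$ at the marked positions and at the class changes, and sort each unmarked piece.

The algorithm finds such a $y$ by enumerating all words with that many runs. The required conditions on $y$ can be checked from the stored data in $O(\log n)$ space. Finally, it interleaves the words found for the $p$ tracks and runs an automaton for $L$ on the result. By Lemma 3.5, the answer is correct. ∎

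## 4 Lower bounds

From now on $p$ and $K$ are the canonical parameters. By Lemma 2.2, we may consider algorithms that compute the image.

### 4.1 Well-behaved components

Call $L$ *well-behaved* if $h(zxz)=h(z)$ for every loop $z$ and every rearrangement $x$ of a power of $z$.

We use the following standard fact, which also underlies [5]; see [1]. In a strongly connected digraph with at least one edge, let $g$ be the greatest common divisor of the cycle lengths. Then every closed walk has length divisible by $g$, and every sufficiently large multiple of $g$ is the length of a closed walk at any given vertex.

**Lemma 4.1.** *If $L$ is not well-behaved, then $S_L(n)=\Omega(n)$.*

*Proof.* Assume that $S_L(n)$ is not $\Omega(n)$, and fix a loop $z$ with image $e$. Let $C$ be the strongly connected component of $e$ in the Cayley graph with edges $s\to s\,h(a)$. Its period $g$ is at most $|M|$ and so divides $p$.

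Call $w$ a *return* if $e\,h(w)=e$. Returns exist in all sufficiently large lengths divisible by $g$. Call a word *$z$-like* if each of its letters occurs in $z$ on the same track.

We use the assumption as follows. Consider words consisting of $z$ and $m$ *pieces* of a fixed length, each with a marked position at a fixed offset. Reveal the marked positions first, using two letters $a\neq b$. For some $m$, two different choices $\alpha,\alpha'\in\{a,b\}^m$ lead to the same memory state. Every filling of the other positions then gives them the same image. We name them so that in the first piece $t$ where they differ, $\alpha$ has $a$ and $\alpha'$ has $b$.

*Step 1: $e\,h(x)\in C$ for every $z$-like word $x$.* Otherwise, let $ua$ be a shortest counterexample. Then $e\,h(u)\in C$, and some letter $b$ satisfies $e\,h(ub)\in C$. Also $z=u'av'$ with $|u'|\equiv|u|\pmod p$.

Extend $ub$ to a return. Pad this return and $z$ with returns on both sides to obtain returns $u_1bv_1$ and $u_2av_2$ such that
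$$|u_1|=|u_2|,\qquad |v_1|=|v_2|,\qquad e\,h(u_1)=e\,h(u).$$
Use these words as pieces, with the displayed letter marked. Fill each piece so that it is one of these two returns under $\alpha'$.

The image under $\alpha'$ is $e$. Under $\alpha$, piece $t$ reads $u_1av_1$ from $e$ and leaves $C$ for good. The images differ, a contradiction.

*Step 2: the effect of changing one letter.* For $z$-like $x$ of length divisible by $p$, put $\varphi(x)=e\,h(x)\,e$. By Step 1 applied to $xz$, we have $\varphi(x)\in C$. So $\varphi(x)$ is right invertible in $eMe$ and belongs to its group of units $H$.

Let $a\ne b$ occur in $z$ on track $r$. Let $x[\cdot]$ and $y[\cdot]$ be two such $z$-like words, each with a hole on track $r$. We claim that
$$\varphi(x[a])^{-1}\varphi(x[b])=\varphi(y[a])^{-1}\varphi(y[b]).\tag{1}$$

Pad $x[\cdot]z$ and $y[\cdot]z$ with returns on both sides, so that their lengths and hole offsets agree. On elements of $H$, these pieces act as right multiplication by $\varphi(x[\cdot])$ and $\varphi(y[\cdot])$.

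Use the $x$-piece everywhere. Equality of the two images gives $P\,\varphi(x[a])\,U=P\,\varphi(x[b])\,U'$, where $P,U,U'\in H$ come from the pieces other than $t$. Using the $y$-piece at $t$ instead gives the same equation for $y$, with the same $P,U,U'$. Both sides of (1) therefore equal $UU'^{-1}$.

Call this common value $\delta$. For a word with two holes on track $r$, we obtain
$$\varphi(x[a,b])=\varphi(x[a,a])\,\delta=\varphi(x[b,a]).$$
Thus $\varphi$ is invariant under swaps. It maps every rearrangement of a power of $z$ to $e$, as required. ∎

### 4.2 Slots

In a well-behaved language, we can prescribe the letters at sparse positions of a long loop.

**Lemma 4.2.** *Let $L$ be well-behaved. For $k=1,2,3$, let $z_k$ be a loop with the letters $c_k,d_k$ (possibly equal) on track $r$. Let $\mu[\cdot,\cdot]$ be a word with two holes on track $r$, and let $\nu$ be a word, both of length divisible by $p$.*

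*For every $m$ there are a length $n=\Theta(m)$ and $m$ disjoint pairs of positions, called slots, with the following property. For all $1\le s\le s'\le m$, the positions outside the slots can be filled so that the image is*
$$h(z_1\,\mu[c,d]\,z_2\,\nu\,z_3)$$
*whenever*

- *every slot before $s$ holds $c_1,d_1$ in either order;*
- *slot $s$ holds $(c,d)$;*
- *slots $s+1,\dots,s'$ hold $c_2,d_2$ in either order;*
- *all later slots hold $c_3,d_3$ in either order.*

*Proof.* By taking powers, give the three loops a common length $\lambda$. Choose a multiple $N$ of $2\lambda$ with $N\ge2|\mu\nu|+4\lambda$. If the holes of $\mu$ are at offsets $o$ and $o'$, let slot $t$ consist of $tN+o$ and $tN+o'$.

Start with the word
$$z_1^{\,sN/\lambda}\ \mu[\cdot,\cdot]\ z_2^{\,(s'-s+1/2)N/\lambda}\ \nu\ z_3^{\,(m-s'+1/2)N/\lambda}.$$
Its length is $n=(m+1)N+|\mu\nu|$, and its holes form slot $s$. Every other slot lies on track $r$ in the appropriate power, outside the first and last copy of the loop.

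A power containing $k\ge1$ slots has at least $4k-2\ge2k$ inner copies. We can therefore rearrange the inner copies so that the slots receive the prescribed letters. Changing the order within a slot gives another rearrangement. Since $L$ is well-behaved, the image of the power is unchanged. ∎

### 4.3 Proof of Theorem 2.3(4)

By Lemma 4.1, we may assume that $L$ is well-behaved. Take a swap of $a,b$ with two mixed sides that changes the image. Lemma 2.1 gives aligned loops $z_1$ and $z_2$ in its two sides, each with both letters on the track of the swap. The factor $\mu$ between them satisfies
$$h(z_1\mu[a,b]z_2)\ne h(z_1\mu[b,a]z_2).$$

Apply Lemma 4.2 with $z_3=z_2$, empty $\nu$, and $\{c_k,d_k\}=\{a,b\}$ for all $k$. Reveal the slots first, each holding $ab$ or $ba$. If two choices differ in slot $s$, the filling for $s=s'$ gives them different images. The algorithm therefore needs $2^m$ states. ∎

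### 4.4 Proof of Theorem 2.3(5)

We begin with a bound on simultaneous prediction. Let $V=(V^1,\dots,V^m)$ consist of $m$ strings in $\{0,1\}^B$. Let $\boldsymbol\ell=(\ell_1,\dots,\ell_m)\in\{1,\dots,B\}^m$.

A *predictor for $j$* is a function that outputs a bit and depends only on

- the vector $\boldsymbol\ell$;
- the suffixes $V^i_{>\ell_i}$ for $i\le j$;
- the strings $V^i$ for $i>j$.

It is *correct* if it outputs $V^j_{\ell_j}$. All probabilities below refer to uniform distributions.

**Lemma 4.3.** *Let $B\ge64$, and fix predictors for $1,\dots,m$. Let $f(V)$ be the probability over $\boldsymbol\ell$ that all of them are correct. Then*
$$\mathbb E_V\big[f(V)^B\big]\le2^{-mB/64}.$$

*Proof.* We use induction on $m$; the case $m=0$ is trivial. Put $v=V^1$ and $\gamma=2^{-(m-1)B/64}$.

Let $F_t(V)$ be the probability that predictors $2,\dots,m$ are correct, given $\ell_1=t$. It depends on $v$ only through $v_{>t}$. Fixing $t$ and this suffix leaves a family of predictors for $m-1$ strings. By induction, $\mathbb E[F_t^B]\le\gamma$.

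Write the probability that all predictors are correct, given $\ell_1=t$, as $\rho_tF_t$. Where $F_t=0$, set $\rho_t=1/2$. The function $\rho_t$ takes values in $[0,1]$ and depends on $v$ only through $v_{\ge t}$. Since no predictor sees $v_t$ when $\ell_1=t$, the values of $\rho_t$ for $v_t=0$ and $v_t=1$ sum to 1.

We have $f=\mathbb E_t[\rho_tF_t]$. Expand $f^B$ as an average over tuples $(t_1,\dots,t_B)$. For a fixed tuple, let $A$ be the set of its entries and put $\rho_A=\prod_{t\in A}\rho_t$. By $\rho_t\le1$ and Hölder's inequality,
$$\mathbb E_V\prod_{i=1}^B\rho_{t_i}F_{t_i}\ \le\ \mathbb E_V\Big[\rho_A\prod_{i=1}^BF_{t_i}\Big]\ \le\ \prod_{i=1}^B\Big(\mathbb E_V\big[\rho_AF_{t_i}^B\big]\Big)^{1/B}.$$

In the $i$-th expectation, drop the factors $\rho_t$ with $t>t_i$. Average over the bits $v_t$ with $t\in A$ and $t\le t_i$, in increasing order of $t$. At each step only $\rho_t$ depends on the bit being averaged, so the step contributes a factor $1/2$. Hence
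$$\mathbb E_V\big[\rho_AF_{t_i}^B\big]\le\gamma\,2^{-|A\cap[1,t_i]|}.$$
Since $\sum_i|A\cap[1,t_i]|\ge|A|^2/2$, the tuple contributes at most $\gamma\,2^{-|A|^2/(2B)}$.

A union bound over the possible sets $A$ gives $\Pr[\,|A|\le B/4\,]\le2^B4^{-B}=2^{-B}$. Therefore
$$\mathbb E[f^B]\le\gamma\,(2^{-B}+2^{-B/32})\le\gamma\,2^{-B/64}.\qquad∎$$

*Proof of Theorem 2.3(5).* Take a swap with one mixed and one full side that changes the image. Reversing $L$ changes neither $S_L$ nor the canonical parameters, so we may assume that the left side is mixed. By Lemma 4.1, we may also assume that $L$ is well-behaved.

Scan the right side until one of the two letters has occurred $K/2$ times on the track. Call this letter $b$ and the other one $a$. At least $K/2$ occurrences of $a$ remain.

Lemma 2.1 now gives aligned loops $z_1,z_2,z_3$, in this order, with $z_1$ in the left side and $z_2,z_3$ in the right side. On the track of the swap, $z_1$ contains $a$ and $b$, $z_2$ contains $b$, and $z_3$ contains $a$. With $\mu$ and $\nu$ the factors between them,
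$$h(z_1\mu[a,b]z_2\nu z_3)\ne h(z_1\mu[b,a]z_2\nu z_3).$$

Apply Lemma 4.2 with $B^2$ slots and the letter pairs $(a,b)$, $(b,b)$, $(a,a)$. Divide the slots into $B$ consecutive groups of $B$ slots, so $n=\Theta(B^2)$. Associate the bit $V^i_t$ with slot $t$ of group $i$, encoding 0 by $ab$ and 1 by $ba$.

For given $V$, $\boldsymbol\ell$ and $j$, consider the following stream.

1. In every group $i$, reveal the $a$ of the encoding in slots $1,\dots,\ell_i$.
2. In every group $i\le j$, reveal the $b$ of the encoding in all slots.
3. Complete the slots of groups $i<j$ according to $V$. Complete the slots after $\ell_j$ in group $j$ to $bb$, and all slots of later groups to $aa$. Fill the other positions by Lemma 4.2, where $s$ is slot $\ell_j$ of group $j$ and $s'$ is the last slot of that group.

The resulting image determines $V^j_{\ell_j}$. Phase 1 does not depend on $j$, and phase 2 does not depend on $\boldsymbol\ell$. In groups $i\le j$, the slots up to $\ell_i$ are already complete after phase 2. Consequently, for each $j$, phase 3 depends only on data available to a predictor for $j$.

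Let $Q$ be the state set of an algorithm. Every tuple $\tau=(q_0,q_1,\dots,q_B)\in Q^{B+1}$ defines a family of predictors: predictor $j$ runs phase 3 from $q_j$ and decodes the output. Let $f_\tau$ be the corresponding function from Lemma 4.3, with $m=B$.

Fix $V$. Some state $q_0$ is reached after phase 1 for at least a $1/|Q|$ fraction of the vectors $\boldsymbol\ell$. Let $q_j$ be the state reached from $q_0$ by phase 2 for $j$. This state does not depend on $\boldsymbol\ell$. For the resulting tuple, $f_\tau(V)\ge1/|Q|$.

Thus $\sum_\tau f_\tau(V)^B\ge|Q|^{-B}$ for every $V$. Taking expectations gives
$$|Q|^{B+1}\,2^{-B^2/64}\ge|Q|^{-B}.$$
Hence $\log_2|Q|\ge B/192=\Omega(\sqrt n)$. ∎

### 4.5 Proof of Theorem 2.3(6)

A small algorithm must treat many positions alike.

**Lemma 4.4.** *Given an algorithm with state set $Q$ that computes the image, the positions can be colored with at most $|Q|^{2\sigma^2}$ colors so that exchanging the letters at two positions of the same color never changes the image.*

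*Proof.* Color $i$ by the list of states reached on the inputs $(i,a)$ and $(i,a)(i,b)$, for all $a,b\in\Sigma$. These states exist because the automaton is complete. If $i$ and $j$ have the same color, then $(i,a)(j,b)$ and $(j,a)(i,b)$ lead to the same state. Reveal these two positions first. ∎

*Proof of Theorem 2.3(6).* A violating swap and Lemma 2.1 give loops $z_1,z_2$ and a word $\mu$, of length divisible by $p$ and with two holes on a track $r$, such that
$$h(z_1\mu[a,b]z_2)\ne h(z_1\mu[b,a]z_2).$$
The image of a loop has a nonempty preimage of length at most $|M|$. Taking a power of it, we may assume $|z_1|=|z_2|=p$.

Put $e=h(z_1)$. Let $x$ be the letter of $z_1$ on track $r$. Let $z_1[c]$ be $z_1$ with this letter replaced by $c$, and put $\psi(c)=e\,h(z_1[c])\,e$.

Choose a multiple $N\ge|\mu|+2p$ of $p$. For $1\le s\le m$, consider
$$w_s[c,d]=z_1^{\,sN/p}\ \mu[c,d]\ z_2^{\,(m+1-s)N/p}.$$
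These words have a common length $\Theta(m)$. Let slot $s$ be the pair of hole positions of $w_s$. In $w_s$, every earlier slot holds $xx$.

Suppose that $m>2|Q|^{4\sigma^2}$. Then three slots $s_1<s_2<s$ have the same ordered pair of colors. In $w_s[c,d]$, exchange $c$ with the first position of slot $s_1$, and $d$ with the second position of slot $s_2$. By Lemma 4.4,
$$h(w_s[c,d])=\psi(c)\psi(d)\,h(\mu[x,x]z_2).$$

The right-hand side is also the image of the word obtained from $w_s[x,x]$ by putting $c$ and $d$ in the first positions of slots $s_1$ and $s_2$. These positions have the same color, so the expression is symmetric in $c$ and $d$.

Hence $h(w_s[a,b])=h(w_s[b,a])$, a contradiction. Therefore $|Q|^{4\sigma^2}\ge m/2$, and the space is $\Omega(\log n)$. ∎

## 5 Conclusion and future work

We have determined the deterministic space complexity of out-of-order membership, up to a constant factor, for every regular language. Three questions remain.

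- Randomization changes the classification. For example, $(aa+bb)^*$ lies outside $\mathbf{MM}$ but reduces to an equality test, which fingerprints solve in logarithmic space. Which randomized classes occur?
- Our decision procedure uses very large parameters. What is the complexity of computing the class from an automaton?
- We have not optimized time. Can the optimal space always be combined with the constant time per letter that [3] achieves with linear space?
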